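\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{\hfill\vrule height5pt width5pt depth0pt}
\def\one #1{1_{\{#1\}}}
\newcommand{\proof}{\noindent {\bf Proof:\ }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Decomposition results for storage processes with alternating two-sided L\'evy inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A storage process is switched between two L\'evy inputs by an arbitrary nonanticipating rule. We extend the workload decomposition of Boxma and Kella to inputs with jumps of both signs, without moment or convergence assumptions, both in the long run and at an exponential time. For finite means we determine exactly when the workload of the uninterrupted system splits off as an independent summand under every rule. We also prove a converse, which identifies the steady states that a rule can produce. The main tool is the Wiener--Hopf factorization.
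\end{abstract}

\section{Introduction}
If the server of a stable M/G/1 queue takes breaks, the steady state workload is distributed as that of the queue without breaks plus an independent term, for very general ways of scheduling the breaks \cite{fc,sh}. Kella and Whitt \cite{kw1991} carried this over to L\'evy processes with no negative jumps and secondary jump input. Boxma and Kella \cite{BK} then studied a content process $W$ that alternates between {\em up} periods, in which it is a reflected L\'evy process $X_u$, and {\em down} periods, in which it follows a L\'evy process $X_d$. Their main result (Theorem~2 in the arXiv version) expresses the long run law of $W$ through $W_u=\sup_sX_u(s)$ and the content $W_d$ during down periods. It assumes that $X_u$ has no negative jumps, that $X_d$ is a subordinator, that the means are finite, that the time averages converge and that the fraction of down time obeys a stability inequality.

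Later work on such models \cite{WLP,ABKM} also excludes negative jumps. For two-sided input, the decompositions known to us concern special mechanisms, such as vacations taken when the system empties \cite{doshi,IK}, or no interruptions at all \cite{FLB}. One may therefore ask what survives when both the inputs and the switching rule are arbitrary.

We give a decomposition formula which requires only that $X_u$ drifts to $-\infty$, that is, that $W_u$ is finite. It holds for every limit point of the time averages. When $X_u$ has a finite negative mean and $X_d$ a finite positive mean, the content $W_\uparrow$ during up periods satisfies
\[
W_\uparrow-O_u-M_d\sim W_u+I(W_d+O_d)-(1-I)(M_d+R),
\]
with independent variables on each side. Here $O_u,O_d$ are stationary overshoots, $M_d=-\inf_sX_d(s)$, $I$ is an indicator and $R\ge0$. In the setting of \cite{BK}, $O_u=M_d=R=0$. The extra terms cannot be avoided: apart from trivial cases and one lattice case, $W_u$ is an independent summand of $W_\uparrow$ under every rule {\em only} if $X_u$ has no negative jumps and $X_d$ is a subordinator. Moreover, unless $X_u$ is compound Poisson, every solution of the displayed identity is the steady state under some rule.

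Section~\ref{sec:prelim} contains an inversion lemma based on the Wiener--Hopf factorization. In Section~\ref{sec:dec} we prove the decomposition and recover the theorem of \cite{BK} under weaker hypotheses. Section~\ref{sec:factor} determines when the classical form holds, Section~\ref{sec:conv} contains the converse, and Section~\ref{sec:polling} discusses polling systems.

Our starting point is a version of the martingale argument of \cite{kw1992,KB,BK}; see \cite{miy} for the related use of rate conservation in vacation models.

\section{Preliminaries}\label{sec:prelim}
We write $\R_+=[0,\infty)$, $\law(V)$ for the law of $V$ and $\sim$ for equality in law. For a measure $\mu$, let $\mu(g)=\int g\,\dd\mu$, $\hat\mu(\alpha)=\int e^{-\alpha x}\mu(\dd x)$ and $(\mu*g)(x)=\int g(x-y)\mu(\dd y)$. Measures are nonnegative unless called signed. Let $\D$ be the smooth functions on $\R$ with compact support.

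Let $X$ be a L\'evy process with exponent $\psi(\theta)=\log Ee^{i\theta X(1)}$ and generator
\[
Af(x)=cf'(x)+\frac{\sigma^2}{2}f''(x)+\int\left(f(x+y)-f(x)-yf'(x)\one{|y|\le1}\right)\nu(\dd y).
\]
For $h\in\D$ set $f(x)=\int_{-\infty}^xh$ and $Bh=Af$. The following properties are read off from this definition.
\begin{description}
\item{(B1)} $B$ commutes with translations, $(Bh)'=B(h')=Ah$, $Bh$ vanishes at $\pm\infty$, and $\|Bh\|_\infty\le C(\|h\|_1+\|h\|_\infty+\|h'\|_\infty)$.
\item{(B2)} The functional $h\mapsto Bh(0)$ has density $\nu(z,\infty)$ on $z>0$ and $-\nu(-\infty,z)$ on $z<0$. It is a measure if and only if $X$ is a subordinator. It then equals $c_0\delta_0+\nu(z,\infty)\one{z>0}\dd z$, where $c_0$ is the drift.
\item{(B3)} If $X(1)$ has a finite mean $m$, then
\[
Bh(x)=mh(x)+\frac{\sigma^2}{2}h'(x)+\int\nu(\dd y)\int_0^y(h(x+z)-h(x))\dd z .
\]
Thus $Bh$ is integrable and $\int Bh=m\int h$. The formula extends $B$ to all smooth $h$ with $h,h'$ bounded, and $B$ multiplies $e^{i\theta x}$ by $\psi(\theta)/(i\theta)$.
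\end{description}
Subscripts $u$ and $d$ will refer to the processes $X_u$ and $X_d$.

We next recall the Wiener--Hopf factorization; see Chapter~VI of \cite{bertoin}, Chapter~6 of \cite{kyp} and, for the random walk embedded in a compound Poisson process, Chapter~XVIII of \cite{feller}. Let $q\ge0$, and if $q=0$ assume that $X_u$ drifts to $-\infty$. Let $e_q$ be an independent exponential time with rate $q$ ($e_0=\infty$) and $W_u=\sup_{s<e_q}X_u(s)$. The ascending and descending ladder height processes of $X_u$, suitably normalized, have Laplace exponents
\begin{align*}
\kappa_+(\alpha)&=1+\alpha\hat a(\alpha),& a(\dd x)&=c_+\delta_0(\dd x)+\Pi_+(x,\infty)\dd x,\\
\kappa_-(\alpha)&=\alpha\hat b(\alpha),& b(\dd x)&=c_-\delta_0(\dd x)+(q+\Pi_-(x,\infty))\dd x,
\end{align*}
where $a,b$ are measures on $\R_+$, $c_\pm\ge0$ and $\Pi_\pm$ are L\'evy measures of subordinators. They satisfy
\begin{equation}\label{eq:WH}
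q-\psi_u(\theta)=\kappa_+(-i\theta)\kappa_-(i\theta),\qquad Ee^{-\alpha W_u}=1/\kappa_+(\alpha).
\end{equation}
The descending renewal measure $U$ is defined by $\hat U=1/\kappa_-$, so that $U*b$ is Lebesgue measure on $\R_+$. Both $U$ and $b$ give uniformly bounded mass to unit intervals. If $q=0$ and $m_u$ is finite, then $b(\R_+)=|m_u|$. If in addition $X_u$ has no negative jumps, then $b=|m_u|\delta_0$.

The lemma below recovers a measure from the action of the generator on it. Its proof uses (\ref{eq:WH}) as an operator identity, in the spirit of \cite{vigon}.

\begin{Lemma}\label{lem:inv}
Let $\mu$ be a measure on $\R_+$ with finite mass $p$. For $h\in\D$ and $f(x)=\int_{-\infty}^xh$ put $\Lambda(h)=\mu(qf-A_uf)$. Define a locally finite signed measure on $\R$ by $\Gamma_\mu(\dd z)=\mu(z,\infty)\dd z-(\mu*a)(\dd z)$. Then:
\begin{description}
\item{(i)} $\Gamma_\mu(k)=\int\Lambda(k(\cdot-y))\,U(\dd y)$ for $k\in\D$, and the integral converges absolutely.
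\item{(ii)} $\Gamma_\mu$ has density $p$ on $(-\infty,0)$, $\Gamma_\mu\{0\}=-c_+\mu\{0\}$, and for $\alpha>0$
\[
\hat\mu(\alpha)=Ee^{-\alpha W_u}\Big(p-\alpha\int_{[0,\infty)}e^{-\alpha z}\Gamma_\mu(\dd z)\Big).
\]
\item{(iii)} For a measure $V$ on $\R_+$ with mass $p$, we have $\mu=\law(W_u)*V$ if and only if $\Gamma_\mu$ has density $V(z,\infty)$ on $\R_+$.
\end{description}
\end{Lemma}

\proof
Let $\mathcal S$ be the smooth functions which are integrable together with all their derivatives. For $g\in\mathcal S$, bounding $g$ on unit intervals gives
\begin{equation}\label{eq:tb}
(b*|g|)(x)+(U*|g|)(x)\le C\int_{-\infty}^x(|g|+|g'|).
\end{equation}
By Fubini's theorem, the operators $T_+g=g-\int g'(\cdot+y)a(\dd y)$ and $T_-g=b*g'$ can be written as
\begin{align*}
T_+g&=g-c_+g'+\int(g-g(\cdot+y))\Pi_+(\dd y),\\
T_-g&=qg+c_-g'+\int(g-g(\cdot-y))\Pi_-(\dd y).
\end{align*}
Like $A_u$, they map $\mathcal S$ into itself, and their symbols are $\kappa_+(-i\theta)$ and $\kappa_-(i\theta)$. Hence (\ref{eq:WH}) gives $(q-A_u)h=T_-T_+h$. It follows that
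\begin{equation}\label{eq:op}
qf-A_uf=b*T_+h,
\end{equation}
because the two sides have the same derivative and vanish at $-\infty$.

Since $U*b$ is Lebesgue measure and $T_+k$ is integrable, Fubini's theorem yields
\[
\int\Lambda(k(\cdot-y))U(\dd y)=\int\mu(\dd x)\int_{-\infty}^xT_+k .
\]
The inner integral is $\int_{-\infty}^xk-\int k(x+y)a(\dd y)$, as the density of $a$ tends to zero at infinity. This proves (i). The first two claims of (ii) are immediate, and the third follows from (\ref{eq:WH}) and
\[
\int_{[0,\infty)}e^{-\alpha z}\Gamma_\mu(\dd z)=\frac{p-\hat\mu(\alpha)}{\alpha}-\hat a(\alpha)\hat\mu(\alpha)=\frac{p-\kappa_+(\alpha)\hat\mu(\alpha)}{\alpha}.
\]
Finally, (iii) follows from (ii) by uniqueness of Laplace transforms.\qed

\section{Decomposition results for two-sided L\'evy storage processes}\label{sec:dec}
Let $(X_u,X_d)$ be a two-dimensional L\'evy process with respect to a standard filtration $\{\mathcal F_t\}$. A {\em rule} is a predictable process $J$ with values in $\{0,1\}$, where $J=1$ means down. For an $\mathcal F_0$-measurable $W(0)\ge0$ let
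\begin{align*}
\tilde X(t)&=\int_{(0,t]}(1-J(s))\dd X_u(s)+\int_{(0,t]}J(s)\dd X_d(s),\\
L(t)&=0\vee\sup_{s\le t}(-W(0)-\tilde X(s)),\qquad W(t)=W(0)+\tilde X(t)+L(t).
\end{align*}
The rules of \cite{BK} are those with finitely many switches in bounded intervals. Define the occupation measures
\[
\mu_u^t=\frac1t\int_0^t(1-J(s))\delta_{W(s)}\dd s,\qquad\mu_d^t=\frac1t\int_0^tJ(s)\delta_{W(s)}\dd s .
\]
A {\em limit pair} $(\mu_u,\mu_d)$ is a vague limit of $(\mu_u^t,\mu_d^t)$ along a sequence $t_n\to\infty$, which may depend on the outcome. Limit pairs always exist. We denote their masses by $p_u,p_d$; thus $p_u+p_d\le1$. Except in Theorem~\ref{th:exp}, we take $q=0$ and assume that $X_u$ drifts to $-\infty$.

\begin{Theorem}\label{th:main}
For every rule, almost surely every limit pair has the following properties.
\begin{description}
\item{(i)} The formula
\begin{equation}\label{eq:Gamma}
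\Gamma(k)=\int U(\dd y)\int B_dk(x-y)\,\mu_d(\dd x),
\end{equation}
for $k\in\D$ supported in $(0,\infty)$, defines a signed measure $\Gamma$ on $(0,\infty)$. For $\alpha>0$, $\hat\Gamma(\alpha)$ converges absolutely and
\begin{equation}\label{eq:main}
\hat\mu_u(\alpha)=Ee^{-\alpha W_u}\left(p_u-\alpha\hat\Gamma(\alpha)+\alpha c_+\mu_u\{0\}\right).
\end{equation}
\item{(ii)} If $X_d$ is a subordinator with drift $c_d$, then $c_+\mu_u\{0\}=0$ and $\Gamma$ is the nonnegative measure
\[
\Gamma(F)=\iint\one{w-y\in F}\lambda(\dd w)U(\dd y),\qquad F\subset(0,\infty),
\]
where $\lambda=\mu_d*\big(c_d\delta_0+\nu_d(z,\infty)\one{z>0}\dd z\big)$.
\end{description}
\end{Theorem}

\proof
Let $L^c$ be the continuous part of $L$, and define a measure on $(-\infty,0]$ with mass $L(t)$ by
\[
\rho_t(h)=h(0)L^c(t)+\sum_{s\le t}\int_{-\Delta L(s)}^0h(z)\dd z .
\]
Take $h\in\D$ and $f(x)=\int_{-\infty}^xh$. The process $L$ increases only when $W=0$, and $W(s-)+\Delta\tilde X(s)=-\Delta L(s)$ at its jumps. Therefore It\^o's formula gives
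\begin{equation}\label{eq:ito}
f(W(t))-f(W(0))=t\mu_u^t(B_uh)+t\mu_d^t(B_dh)+\rho_t(h)+M(t).
\end{equation}
Here $M$ is the sum of the Brownian integrals of $h(W(s-))$ and the compensated Poisson integrals of $f(W(s-)+y)-f(W(s-))$, each restricted to its own regime. As $f$ and $h$ are bounded, $M$ is a martingale with $\dd\langle M\rangle\le C\dd t$. Hence $\int(1+s)^{-1}\dd M(s)$ converges, and $M(t)/t\to0$ a.s.\ by Kronecker's lemma.

Fix an outcome for which this holds for a countable family of functions $h$ which, for each $n$, is $C^1$-dense among the members of $\D$ supported in $[-n,n]$, and contains a function $h\ge1_{[-n,n]}$. The latter functions show that $\rho_t/t$ stays bounded on compact sets. By (B1) we may divide (\ref{eq:ito}) by $t$, pass to the limit along a subsequence of $t_n$, and extend the result by continuity. We obtain a locally finite measure $\rho$ on $(-\infty,0]$, the vague limit of $\rho_t/t$ along this subsequence, such that
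\begin{equation}\label{eq:bal}
\mu_u(B_uh)+\mu_d(B_dh)+\rho(h)=0,\qquad h\in\D .
\end{equation}

Now apply Lemma~\ref{lem:inv} to $\mu=\mu_u$, for which $\Lambda(h)=\mu_d(B_dh)+\rho(h)$. If $k$ is supported in $(0,\infty)$, then $\rho(k(\cdot-y))=0$ for all $y\ge0$. Thus $\Gamma$ is the restriction of $\Gamma_\mu$ to $(0,\infty)$, and (\ref{eq:main}) is part (ii) of the lemma.

If $X_d$ is a subordinator, then $\mu_d(B_dh)=\lambda(h)$ by (B2), which gives the stated form of $\Gamma$. Moreover $\Lambda=\lambda+\rho\ge0$, so $\Gamma_\mu\ge0$ on all of $\R$. Its atom $-c_+\mu_u\{0\}$ must then vanish.\qed

\begin{Remark}\rm
The last term in (\ref{eq:main}) is needed for general $X_d$. Let $X_u(t)=t-N(t)$ with $N$ a Poisson process of rate $2$, $X_d(t)=-t$ and $W(0)=0$. Let the $n$th up period and the down period following it both have length $1/n$. Then $\mu_u=\mu_d=\delta_0/2$ and $\Gamma=0$, whereas $W_u$ is exponential.
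\end{Remark}

\begin{Remark}\rm
Taking expectations in (\ref{eq:ito}) shows that (\ref{eq:bal}) also holds for vague limit points of $(E\mu_u^t,E\mu_d^t)$. Thus Theorem~\ref{th:main} also applies to the limit of $(W(t),J(t))$ in distribution, whenever it exists.
\end{Remark}

Suppose next that $m_u$ and $m_d$ are finite. Choose $\chi\in\D$ with $0\le\chi(x/n)\uparrow1$, and apply (\ref{eq:bal}) to $h(x)\chi(x/n)$, first with $h=1$. By (B3) and monotone and dominated convergence,
\begin{equation}\label{eq:mass}
\rho(\R)=|m_u|p_u-m_dp_d,
\end{equation}
and (\ref{eq:bal}) holds for all smooth $h$ with $h,h'$ bounded. In particular,
\begin{equation}\label{eq:four}
\frac{\psi_u(\theta)}{i\theta}\int e^{i\theta x}\mu_u(\dd x)+\frac{\psi_d(\theta)}{i\theta}\int e^{i\theta x}\mu_d(\dd x)+\int e^{i\theta x}\rho(\dd x)=0 .
\end{equation}
Conversely, (\ref{eq:four}) implies (\ref{eq:bal}) by Fourier inversion.

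The next result shows that convergence need only be checked during down periods, and that the stability inequality is then automatic.

\begin{Theorem}\label{th:conv}
Let $m_u,m_d$ be finite, and let $X_d$ be a subordinator or $c_+=0$. Almost surely, if $\mu_d^t$ converges weakly to a measure $\mu_d$ of mass $p_d$, then $m_dp_d\le|m_u|(1-p_d)$ and $\mu_u^t$ converges weakly to the measure with transform $Ee^{-\alpha W_u}(1-p_d-\alpha\hat\Gamma(\alpha))$.
\end{Theorem}

\proof
Let $\eps_K=\int_{|y|>K}|y|(\nu_u+\nu_d)(\dd y)$. The absolute values of the jumps of $X_u$ and $X_d$ exceeding $K$ add up to $t(\eps_K+o(1))$ by time $t$. With these jumps removed, the centered integrals in $\tilde X$ are $o(t)$, just like $M$ above. Letting $K\to\infty$, as in \cite{KB}, we get $\tilde X(t)/t\to-\ell$, where $\ell=|m_u|(1-p_d)-m_dp_d$. Hence $\liminf L(t)/t\ge\ell$.

Since $\Delta L\le|\Delta\tilde X|$, also $\rho_t(-\infty,-K)\le t(\eps_K+o(1))$. So for any limit pair, $\rho[-K,0]\ge\ell-\eps_K$, and thus $\rho(\R)\ge\ell$. By (\ref{eq:mass}), $p_u\ge1-p_d$. Therefore $p_u=1-p_d$, no mass escapes, and $\ell=\rho(\R)\ge0$. By Theorem~\ref{th:main} all limit pairs coincide.\qed

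\begin{Corollary}\label{cor:BK}
Let $X_u$ have no negative jumps, let $X_d$ be a subordinator with $m_d<\infty$, and put $\eta(\alpha)=-\log Ee^{-\alpha X_d(1)}$. Suppose that $\mu_d^t(\R_+)\to p_d$. Then, a.s., $\mu_u^t+\mu_d^t$ converges weakly, say to $\law(W(\infty))$, if and only if $\mu_d^t$ converges weakly. In that case $\pi_\ell=1-p_d(1+m_d/|m_u|)\ge0$ and
\begin{equation}\label{eq:BK}
Ee^{-\alpha W(\infty)}=\pi_\ell Ee^{-\alpha W_u}+\Big(1+\frac{\eta(\alpha)}{\alpha|m_u|}Ee^{-\alpha W_u}\Big)\hat\mu_d(\alpha).
\end{equation}
\end{Corollary}

\proof
Here $U(\dd y)=\dd y/|m_u|$, so $\alpha|m_u|\hat\Gamma(\alpha)=m_dp_d-\hat\mu_d(\alpha)\eta(\alpha)/\alpha$. If the sum converges weakly, then every limit pair has masses $1-p_d$ and $p_d$. Now (\ref{eq:main}) becomes (\ref{eq:BK}), which determines $\mu_d$. The rest follows from Theorem~\ref{th:conv}.\qed

\medskip
Equation (\ref{eq:BK}) is the formula of \cite{BK}. To interpret the general case, assume that $-\infty<m_u<0<m_d<\infty$ and $p_d>0$. Then $p_u>0$ by (\ref{eq:mass}). We use the following random variables:
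\begin{itemize}
\item $W_\uparrow$ and $W_d$ have laws $\mu_u/p_u$ and $\mu_d/p_d$;
\item $O_u$ has law $b/|m_u|$, the stationary excess law of the descending ladder heights of $X_u$;
\item $M_d$ and $O_d$ are the analogues of $W_u$ and $O_u$ for the process $-X_d$;
\item $I$ is an indicator with $P(I=1)=\pi=m_dp_d/(|m_u|p_u)$.
\end{itemize}

\begin{Theorem}\label{th:law}
Almost surely, for every such limit pair, $\pi\le1$ and there is a random variable $R\ge0$ with
\begin{equation}\label{eq:law}
W_\uparrow-O_u-M_d\sim W_u+I(W_d+O_d)-(1-I)(M_d+R),
\end{equation}
where the variables on each side are independent. If neither input has negative jumps, then $O_u=R=0$. If $X_d$ is a subordinator, then $M_d=0$.
\end{Theorem}

\proof
By (\ref{eq:mass}), $\rho(\R)=(1-\pi)|m_u|p_u$. Let $-R$ have law $\rho/\rho(\R)$, with $R=0$ if $\rho=0$. If there are no negative jumps, then $L$ is continuous and $R=0$. Applying (\ref{eq:WH}) to $X_u$ and to $-X_d$ gives
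\[
\frac{\psi_u(\theta)}{i\theta}=-|m_u|\frac{Ee^{-i\theta O_u}}{Ee^{i\theta W_u}},\qquad\frac{\psi_d(\theta)}{i\theta}=m_d\frac{Ee^{i\theta O_d}}{Ee^{-i\theta M_d}} .
\]
Substitute this in (\ref{eq:four}) and multiply by the two denominators.\qed

\medskip
Finally, (\ref{eq:main}) has an exact finite time version, for which nothing is assumed about either process. For $J\equiv0$ it reduces to the factorization for reflected L\'evy processes in \cite{FLB}.

\begin{Theorem}\label{th:exp}
Let $q>0$, and let $W_u,c_+,U$ correspond to this $q$. Put $\mu_u=P(W(e_q)\in\cdot,J(e_q)=0)$ and $\mu_d=P(W(e_q)\in\cdot,J(e_q)=1)$. Then (\ref{eq:main}) holds with $\Gamma(k)=\int\lambda_q(k(\cdot-y))U(\dd y)$, where
\[
\lambda_q(h)=\mu_d(B_dh)+q\int h(z)\big(P(W(0)>z)-\mu_d(z,\infty)\big)\dd z .
\]
If $X_d$ is a subordinator, then $c_+\mu_u\{0\}=0$.
\end{Theorem}

\proof
Evaluating (\ref{eq:ito}) at $e_q$ and taking expectations gives $\mu_u(qf-A_uf)=\lambda_q(h)+qE\rho_{e_q}(h)$. Apply Lemma~\ref{lem:inv} as before. For a subordinator, $\lambda_q(h)\ge-q\int h$ when $h\ge0$. As $U(\R_+)=1/q$, this gives $\Gamma_{\mu_u}(\dd z)\ge-\dd z$, which excludes a negative atom.\qed

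\section{When is $W_u$ a factor?}\label{sec:factor}
The second factor in (\ref{eq:main}) need not be the transform of a measure. In this section we find the inputs for which it always is, and we answer the same question for the overall content. We assume that $m_u<0$ and $m_d$ are finite. We also assume that $X_u$ is not nonincreasing, since otherwise $W_u=0$.

Call a rule {\em regular} if it has finitely many switches in bounded intervals and $(\mu_u^t,\mu_d^t)$ converges weakly a.s.\ to a deterministic pair. To {\em drain} is to stay up until $W=0$. Since $m_u<0$, draining from level $w$ takes expected time at most $C(1+w)$. A rule which first drains and then repeats i.i.d.\ cycles from $0$ to $0$, each with finitely many switches and finite mean length, is regular by the renewal reward theorem.

\begin{Theorem}\label{th:crit}
Fix $j\in\{0,1\}$. The following are equivalent.
\begin{description}
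\item{(a)} For every regular rule, $\mu_u+j\mu_d=\law(W_u)*V$ for some measure $V$ on $\R_+$.
\item{(b)} There is a finite measure $Q$ on $\R$ such that
\[
\psi_d(\theta)-j\psi_u(\theta)=\kappa_-(i\theta)\int e^{i\theta x}Q(\dd x),\qquad\theta\in\R .
\]
\item{(c)} For every rule, a.s., every limit pair satisfies $\mu_u+j\mu_d=\law(W_u)*V$ for some measure $V$ on $\R_+$.
\end{description}
In that case $V$ coincides with $\mu_d*Q$ on $(0,\infty)$, and $p_dQ(\R)\le p_u+jp_d$.
\end{Theorem}

\proof
Put $\mu=\mu_u+j\mu_d$, $p=p_u+jp_d$ and $G=B_d-jB_u$. By (\ref{eq:bal}), Lemma~\ref{lem:inv} applies to $\mu$ with $\Lambda(h)=\mu_d(Gh)+\rho(h)$. By taking Fourier transforms, (b) is equivalent to
\begin{equation}\label{eq:G}
Gh(x)=\int(b*h)(x+z)\,Q(\dd z),\qquad h\in\D .
\end{equation}

Assume (b). Since $U*b$ is Lebesgue measure, Lemma~\ref{lem:inv}(i) gives
\[
\Gamma_\mu(\dd z)\ge(\mu_d*Q)(z,\infty)\dd z\quad\mbox{on }\R,
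\]
with equality on $(0,\infty)$. Letting $z\to-\infty$ shows that $p\ge p_dQ(\R)$. The inequality also excludes a negative atom at $0$. So Lemma~\ref{lem:inv}(iii) applies to the measure $V$ of mass $p$ which equals $\mu_d*Q$ on $(0,\infty)$. This proves (c) and the last assertion. Clearly (c) implies (a).

Assume (a). For $k\in\D$ let $\Phi k=U*(A_dk-jA_uk)$, which is bounded and continuous by (\ref{eq:tb}). If $k\ge0$ is supported in $(0,\infty)$, then for every regular rule, Lemma~\ref{lem:inv} gives
\begin{equation}\label{eq:pos}
\mu_d(\Phi k)=\Gamma_\mu(k')=\int k'(z)V(z,\infty)\dd z=V(k)\ge0 .
\end{equation}
Let $x$ be in the support of $W(T)$ for the system that starts at $0$ and stays up. Since $X_u$ is not nonincreasing, $x$ can be made arbitrarily large by choosing $T$. Consider this cycle: stay up for time $T$; if then $|W-x|<\delta$, go down for time $\delta$; drain. The resulting rule is regular with $p_d>0$, and $\mu_d/p_d\to\delta_x$ weakly as $\delta\downarrow0$. Hence $\Phi k(x)\ge0$ by (\ref{eq:pos}).

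As $\Phi$ commutes with translations and $x$ is arbitrarily large, $\Phi k(0)\ge0$ for every nonnegative $k\in\D$. Therefore $\Phi k(x)=\int k(x+z)Q(\dd z)$ for a locally finite measure $Q$. Now
\[
(b*\Phi k)(x)=\int_{-\infty}^x(A_dk-jA_uk)=Gk(x),
\]
which is (\ref{eq:G}) for $k\ge0$. Integrating over $x$ and using (B3) gives $|m_u|Q(\R)=m_d-jm_u$. Thus $Q$ is finite and (b) holds.\qed

\medskip
Take $j=1$, $p_u+p_d=1$ and $p_dQ(\R)>0$. Then (b) says that the overall content satisfies
\begin{equation}\label{eq:FC}
W(\infty)\sim W_u+I'(W_d+Y)^+,
\end{equation}
with independent variables. Here $x^+=x\vee0$, $Y$ has law $Q/Q(\R)$ and $I'$ is an indicator with mean $p_d(m_d-m_u)/|m_u|$. In two important cases the criterion can be solved completely.

\begin{Corollary}\label{cor:class}
Suppose that $X_d$ is not identically zero.
\begin{description}
\item{(i)} For $j=0$, conditions (a)--(c) hold if and only if $X_d$ is a subordinator and one of the following holds: $X_u$ has no negative jumps; or, for some $\beta>0$, both inputs are compound Poisson processes on $\beta\mathbb Z$ and all negative jumps of $X_u$ equal $-\beta$.
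\item{(ii)} Let $X_u$ have no negative jumps and let $X_d$ be a subordinator. For $j=1$, conditions (a)--(c) hold if and only if $\sigma_u=0$ and $\nu_u(z,\infty)\le\nu_d(z,\infty)$ for all $z>0$. Then, with $-r$ the drift of $X_u$,
\[
|m_u|Q(\dd z)=(c_d+r)\delta_0(\dd z)+\big(\nu_d(z,\infty)-\nu_u(z,\infty)\big)\one{z>0}\dd z .
\]
\end{description}
\end{Corollary}

\proof
(i) Assume (b), and let $\check b$ be the image of $b$ under $y\mapsto-y$. By (\ref{eq:G}), $B_dh(0)=(Q*\check b)(h)$. So, by (B2), $X_d$ is a subordinator and
\begin{equation}\label{eq:K}
Q*\check b=c_d\delta_0+\nu_d(z,\infty)\one{z>0}\dd z .
\end{equation}
The right side is nonzero and carried by $\R_+$. Hence the supremum $\beta$ of the support of $b$ is finite, and $Q$ is carried by $[\beta,\infty)$. By (\ref{eq:op}), $B_uh(0)=0$ when $h$ is supported in $(-\infty,-\beta)$, so $\nu_u(-\infty,-\beta)=0$. If $\beta=0$ we are done.

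Let $\beta>0$ and let $Q'$ be $Q$ shifted by $-\beta$. The function $g(s)=\Pi_-(\beta-s,\infty)$ is positive and nondecreasing on $(0,\beta)$. On $[0,\beta)$ the left side of (\ref{eq:K}) has the nondecreasing density
\[
H(z)=Q'\{0\}g(z)+\int_{(0,z)}g(z-s)Q'(\dd s).
\]
Thus $c_d=0$, and $H$ is a positive constant since $\nu_d(z,\infty)$ is nonincreasing and not identically zero. Letting $z\downarrow0$ shows that $Q'\{0\}>0$. Both terms of $H$ are nondecreasing, so $g$ is constant. Also $c_-=0$, for otherwise (\ref{eq:K}) would have an atom at $\beta$. Therefore $\kappa_-(\alpha)=g\,(1-e^{-\alpha\beta})$. Now (b) and (\ref{eq:WH}) give $\psi_d(2\pi/\beta)=\psi_u(2\pi/\beta)=0$, so both processes live on $\beta\mathbb Z$.

Conversely, if $b=|m_u|\delta_0$, then (\ref{eq:K}) defines $Q$. In the lattice case $\kappa_-(\alpha)$ is a multiple of $1-e^{-\alpha\beta}$, and (b) follows from $e^{i\theta n\beta}-1=(1-e^{-i\theta\beta})\sum_{l=1}^ne^{i\theta l\beta}$ and $m_d<\infty$.

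(ii) As $b=|m_u|\delta_0$, (\ref{eq:G}) requires $h\mapsto B_dh(0)-B_uh(0)$ to be a finite measure. By (B2) this forces the inequality between the tails. The jumps of $X_u$ then have finite variation, and the term $\sigma_u^2h'(0)/2$ must be absent. Under these two conditions $m_u<0$ gives $r>0$, and (B2) yields the stated $Q$.\qed

\medskip
Corollary~1 of \cite{BK} is the case $\nu_u=\nu_d$, $\sigma_u=0$ of (ii), in which $Y=0$.

\begin{Remark}\rm
The overall content may decompose even when $W_\uparrow$ does not. Let $X_d\ne0$ be a subordinator and $X_u=X_d-N$, where $N$ is an independent compound Poisson process with exponential jumps of mean $1/\gamma$. The descending ladder heights are exponential too. So $\kappa_-(i\theta)$ and $\psi_d(\theta)-\psi_u(\theta)$ are both multiples of $i\theta/(\gamma+i\theta)$, and (\ref{eq:FC}) holds with $Y=0$. By Corollary~\ref{cor:class}(i), there is nevertheless a regular rule for which $W_u$ is not a factor of $W_\uparrow$.
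\end{Remark}

\section{Which limits can occur?}\label{sec:conv}
We now show that (\ref{eq:law}) is the only constraint on the steady state. Related converses, which produce stationary solutions with relaxed controls, are given in \cite{KS}. Here we construct an ordinary rule, using convex duality as in \cite{FV} and a smoothing of the value function as in \cite{krylov}. Rules may be randomized: we assume that $\mathcal F_0$ carries i.i.d.\ uniform variables independent of $W(0)$.

\begin{Theorem}\label{th:converse}
Suppose that $-\infty<m_u<0<m_d<\infty$ and that $X_u$ is not a compound Poisson process. Let $0<p_d<1$, $p_u=1-p_d$, and let $W_\uparrow,W_d$ be nonnegative random variables. There is a regular rule with limit $(p_u\law(W_\uparrow),p_d\law(W_d))$ if and only if $\pi\le1$ and (\ref{eq:law}) holds for some $R\ge0$.
\end{Theorem}

\proof
Necessity is Theorem~\ref{th:law}. Reading its proof backwards, we see that the condition implies (\ref{eq:bal}) with a finite measure $\rho$ on $(-\infty,0]$. Regard $\mu=(\mu_u,\mu_d)$ as a probability measure on $\R_+\times\{u,d\}$, and put $\bar\mu=\mu_u+\mu_d$. Let $\mathcal G$ be the set of pairs $g=(g_u,g_d)$ of $1$-Lipschitz functions bounded by $1$. The norm $\|\xi\|=\sup_{g\in\mathcal G}|\xi(g)|$ metrizes weak convergence of probability measures.

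\smallskip
{\em Step 1: approximation at an exponential time.} Fix $q>0$ and let $W(0)$ have law $\bar\mu$. We claim that $\mu$ is in the closure of the set of laws of $(W(e_q),J(e_q))$ under rules with finitely many switches in bounded intervals. This set is convex, by randomization. By the Hahn--Banach theorem it suffices to show, for each $g\in\mathcal G$, that the infimum of $Eg(W(e_q),J(e_q))$ over such rules is at most $\mu(g)$.

Fix $\eps,\Delta>0$ and put $\zeta=e^{-q\Delta}$. By the contraction principle there is a $1$-Lipschitz function $v$ on $\R$, bounded by $1$, with
\begin{equation}\label{eq:bell}
v(y)=\min_{x\in[y\vee0,\,y\vee\eps]}\ \min_{k\in\{u,d\}}\big\{(1-\zeta)g_k(x)+\zeta Ev(x+X_k(\Delta))\big\}.
\end{equation}
It is nondecreasing on $(-\infty,\eps]$, because the intervals shrink there as $y$ grows. Let $f(x)=\int v(x+y)\chi(y)\dd y$, where $\chi$ is a smooth probability density supported in $(0,\eps)$. Then $f'\ge0$ on $(-\infty,0]$, and the derivatives of $f$ have bounds not depending on $\Delta$. Choosing $x=y$ in (\ref{eq:bell}) and averaging, we get for $x\ge0$ and $k=u,d$
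\begin{align*}
f(x)&\le(1-\zeta)(g_k(x)+\eps)+\zeta Ef(x+X_k(\Delta))\\
&=(1-\zeta)(g_k(x)+\eps)+\zeta f(x)+\zeta\Delta A_kf(x)+O(\Delta^2),
\end{align*}
uniformly in $x$. By (\ref{eq:bal}) with $h=f'$, we have $\mu_u(A_uf)+\mu_d(A_df)=-\rho(f')\le0$. Integrating against $\mu$ and using $|f-v|\le\eps$ gives
\begin{equation}\label{eq:val}
\bar\mu(v)\le\mu(g)+2\eps+O(\Delta).
\end{equation}

Define a rule as follows. Let $y_0=W(0)$, and let $(x_n,k_n)$ be a measurably chosen minimizer in (\ref{eq:bell}) at $y_n$. Use regime $k_n$ on $(n\Delta,(n+1)\Delta]$, and set $y_{n+1}=x_n+\tilde X((n+1)\Delta)-\tilde X(n\Delta)$. Iterating (\ref{eq:bell}) gives $\bar\mu(v)=Eg_{k_N}(x_N)$, where $N=\lfloor e_q/\Delta\rfloor$.

Let $z_n$ be the Lindley recursion started at $W(0)$ and driven by the same increments. By induction, $z_n\le x_n\le z_n+\eps$. Comparing the infimum of $\tilde X$ with its minimum over the grid gives
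\[
0\le W(N\Delta)-z_N\le\max_{k=u,d}\ \sup\big(|X_k(s)-X_k(s_1)|\wedge|X_k(s_2)-X_k(s)|\big),
\]
where the supremum is over $s_1\le s\le s_2\le e_q$ with $s_2-s_1\le\Delta$. This tends to $0$ with $\Delta$, since the paths are c\`adl\`ag. Also $W(e_q)-W(N\Delta)\to0$, since $e_q$ is a.s.\ a continuity point of both inputs. So (\ref{eq:val}) yields $Eg(W(e_q),J(e_q))\le\mu(g)+3\eps+o(1)$ as $\Delta\to0$, and the claim follows.

\smallskip
{\em Step 2: steering.} For $x\ge0$ and $\eps>0$, the content can be brought from $0$ to within $\eps$ of $x$ in finite expected time. It suffices to find a schedule of bounded length which succeeds with positive probability, since after a failure we can drain and try again.

As $X_u$ is not compound Poisson, $P(X_u(s)=0)=0$ for almost every $s$ (see Section~I.4 of \cite{bertoin}). Hence, for some $s,\delta>0$ and one choice of sign, the event
\[
\Big\{\sup_{t\le s}|X_u(t)|<\eps/2,\ \ \pm X_u(s)>\delta\Big\}
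\]
has positive probability. If the sign is plus, each such step raises $W$ by between $\delta$ and $\eps$, so a bounded number of them leads to within $\eps$ of $x$. If the sign is minus, first stay down long enough for $W$ to lie in a bounded interval above $x$ with positive probability; this is possible as $m_d>0$. While $W\ge x+\eps$, each step then lowers $W$ by between $\delta$ and $\eps/2$, and we conclude in the same way.

\smallskip
{\em Step 3: cycles.} Fix $\eps>0$, and $K$ with $\bar\mu(K,\infty)<\eps$. For each $q$ take a rule from Step 1 whose law is within $q$ of $\mu$. Consider a cycle of three stages, starting at $0$.
\begin{itemize}
\item Draw $\xi$ with law $\bar\mu$. If $\xi\le K$, steer to within $2\eps$ of $\xi$, aiming at a point of $\eps\mathbb Z\cap[0,K]$.
\item For an independent time $e_q$, apply the rule from Step 1 as though the initial content were $\xi$.
\item Drain.
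\end{itemize}
The mean length of the first stage is finite and does not depend on $q$. When $\xi\le K$, the true and the imagined contents stay within $2\eps$ of each other during the second stage. So $q$ times the expected occupation measure of this stage is within $q+4\eps$ of $\mu$.

Let $W'$ be the true content at the end of the second stage. It exceeds the imagined content by at most $2\eps$, and the latter converges in law as $q\to0$. Thus $qW'\to0$ in probability. Moreover $W'\le K+2\eps+2\sup_{s\le e_q}|\tilde X(s)|$, with $\tilde X$ restarted at the beginning of the stage. Split $\tilde X$ into a drift of order $s$, a martingale with bracket of order $s$, and the jumps of absolute value above $1$. After multiplication by $q$, the first two suprema are bounded in $L^2$. The third is at most $qS(e_1/q)$ for a compound Poisson process $S$ with finite mean, where $e_q=e_1/q$, and this converges in $L^1$. So $qEW'\to0$ by uniform integrability, and the third stage has mean length $o(1/q)$.

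For small $q$, repeating this cycle therefore gives a regular rule whose limit is within $5\eps$ of $\mu$.

\smallskip
{\em Step 4: concatenation.} For each $n$ take such a rule whose limit is at distance less than $1/n$ from $\mu$. Started at $0$, it makes
\[
D_n=\sup_{t>0}\big(t\|(\mu_u^t,\mu_d^t)-\mu\|-t/n\big)
\]
a.s.\ finite. Choose $c_n\ge1$ with $P(D_n>c_n)\le2^{-n}$, and put $s_n=n(c_1+\dots+c_{n+1})$. First drain. Then, for $n=1,2,\ldots$, use the $n$th rule until it first completes a cycle after time $s_n$. By the strong Markov property and the Borel--Cantelli lemma, for $t$ in the $n$th block,
\[
t\|(\mu_u^t,\mu_d^t)-\mu\|\le C(\omega)+\sum_{i\le n}c_i+\sum_{i\le n}\frac{\tau_i(t)}{i},
\]
where $\tau_i(t)$ is the time spent in block $i$ up to $t$. Since $t\ge s_{n-1}$, the right side is $o(t)$.\qed

\medskip
In the model of \cite{BK} with $X_d\ne0$, equation (\ref{eq:law}) with $R=0$ simply defines $W_\uparrow$. Hence every law on $\R_+$ occurs as the law of $W_d$, together with every $p_d\in(0,|m_u|/(|m_u|+m_d)]$.

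\begin{Remark}\rm
Some restriction on compound Poisson inputs is needed in Theorem~\ref{th:converse}. If $-X_u$ and $X_d$ are Poisson processes of rate $1$, then $(\delta_{3/2}/2,\delta_{1/2}/2)$ solves (\ref{eq:bal}) with $\rho=0$, but cannot be reached from $W(0)=0$. We do not treat the remaining compound Poisson cases.
\end{Remark}

\section{Applications to polling systems}\label{sec:polling}
In a polling system the visits are up periods, the switchovers are down periods, and $W$ is the total workload. The visit order and the service disciplines enter only through $J$, so they may depend on the whole history. Negative jumps of $X_u$ describe work that is removed in batches. The total workload fits our model provided that capacity left unused by the visited queue passes to the other queues.

Suppose that work accumulates during switchovers as a nonzero subordinator, and that $m_u,m_d$ are finite. By Theorem~\ref{th:conv}, it suffices to prove that the workload has a proper long run law during switchovers and that their fraction of time converges. Theorem~\ref{th:main} then gives the law during visits. For $p_d>0$, equation (\ref{eq:main}) can be written as
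\[
\frac{1-Ee^{-\alpha W_\uparrow}}{\alpha}=\frac{1-Ee^{-\alpha W_u}}{\alpha}+\frac{\hat\Gamma(\alpha)}{p_u}Ee^{-\alpha W_u},
\]
and $\lambda=m_dp_d\law(W_d+O_d)$. Letting $\alpha\downarrow0$ we obtain, with values in $[0,\infty]$,
\[
EW_\uparrow=EW_u+\frac{m_dp_d}{p_u}\,EU\big([0,W_d+O_d)\big).
\]
Without negative jumps $U([0,w))=w/|m_u|$, and this is the mean work decomposition behind the pseudo-conservation law of \cite{BG}. With batch removals, the linear function is replaced by the descending renewal function.

Finally, the input may change with the position of the server, as in \cite{BIKM}. If there are several regimes $X_1,\ldots,X_K$ besides $X_u$, then (\ref{eq:ito}) has one term for each of them. The proof of Theorem~\ref{th:main}(i) is unchanged, with $\mu_d(B_dh)$ replaced by $\sum_k\mu_k(B_kh)$. Determining the measures $\mu_k$ for a given discipline remains a separate problem, as it is in the classical decompositions.

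\end{document}
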